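# Time consistency and equity in health evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evaluation of populations whose health and productivity change over time. Under continuity and monotonicity, a time-consistent policymaker who satisfies time scale independence at every date must add up weighted years of life. Independence from the past, additivity across periods and the absence of discounting are all conclusions. For one individual, the QALY model for arbitrary profiles is thereby equivalent to proportional trade-offs, after every history, between profiles with two spells. When states worse than death are admitted, the solutions form an explicit family with two rates per state. We then show that such a policymaker cannot combine Pigou-Dalton equity with separability across individuals. Two further invariance conditions single out the equity-sensitive alternative, in which each year is weighted by a power of the number of survivors.

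## 1 Introduction

Health programs last for years and are reassessed along the way. A principle of evaluation that is compelling today should still be acceptable next year, and applying it again should not overturn a plan when nothing unexpected has happened. This paper determines what that requirement implies for the measurement of health.

The standard measure, Quality-Adjusted Life Years (QALYs), adds up years weighted by their quality. Its classical foundation concerns chronic states and uses the *constant proportional trade-off* assumption, under which multiplying durations by a common factor preserves comparisons (Pliskin et al., 1980). For time-varying health, additivity is the contested part of the model, and doubts about it motivated Healthy-Years Equivalents (Mehrez and Gafni, 1989). The foundations we know for additivity postulate some form of independence or substitution across periods (Bleichrodt, 1995; Bleichrodt and Quiggin, 1997; Kahneman et al., 1997; Harvey and Østerdal, 2012).

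The same proportionality, under the name *time scale independence*, drives the axiomatic theory of equity in population health. Combined with separability across individuals and Pigou-Dalton transfers, it yields concave powers of lifetime (Hougaard et al., 2013). Hansen et al. (2026), building on Hansen et al. (2024), add productivity and obtain the functions $\sum_i\varphi(a_i,p_i)t_i^\gamma$, with $0<\gamma<1$, where $t_i$ is remaining lifetime. Their model is static and excludes states worse than death. They leave both extensions open, together with the relation between equity within lifetimes and equity between individuals.

We address these questions in a model where the policymaker has preferences at every date and may take account of the entire past. Our main result is that time scale independence, if it holds at every date, forces the evaluation to be a time integral with fixed weights (Theorem 1). No separability is assumed, across either periods or individuals. With states worse than death, additivity can fail, and we describe exactly how (Theorem 2). The axiom is needed only for futures with two spells in the first result and three in the second. Both numbers are best possible (Proposition 1).

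These results determine the room left for equity. Pigou-Dalton transfers require generalized Gini weights on lifetimes (Theorem 3). Separability across individuals requires unweighted aggregation. So does the weaker condition that only individuals' equivalent lifetimes matter, provided that not all states are equally good (Theorem 4). In particular, the power functions above cannot be applied consistently to remaining lifetimes, even with parameters that vary with the past. We characterize a family that can, in which the power is placed on survival (Theorem 5). Finally, we characterize two dynamic versions of the power functions for a policymaker who imposes scale independence only at the outset (Theorem 6).

Several ingredients have antecedents. Backward recursion goes back to Koopmans (1960), who assumes stationarity. Time consistency alone does not imply stationarity (Halevy, 2015), and deriving it from scale independence is a main step here. Our Lemma 3 is a variant of known results on the translation and Gołąb-Schinzel equations (Gołąb and Schinzel, 1959; Aczél, 1966). For incomes, Weymark (1981) introduced generalized Gini functions, Bossert (1990) obtained Gini weights from recursivity with scale and translation invariance, and Donaldson and Weymark (1980) obtained power weights from replication. We use the last argument in Theorem 5. Maskin (1978) and Zuber (2011) reach conclusions related to Theorem 4, assuming translation invariance and stationarity, respectively.

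Section 2 sets out the model. Section 3 contains the general characterizations, and Section 4 their consequences for equity. Section 5 discusses the scope of the results. All proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Definitions

The population is $N=\{1,\dots,n\}$, with $n\ge1$. A living individual is in a *state* $\sigma=(a,p)\in S=A\times[0,1]$, where $a$ is health and $p$ is productivity. We write $*=(a_*,1)$ for full health and maximal productivity. The theorems use no other structure, so they hold for any set $S$ containing $*$.

A *snapshot* $z$ specifies a nonempty set $L(z)\subseteq N$ of living individuals and a state $z_i$ for each of them. In the snapshot $*_K$, the living set is $K$ and all its members are in state $*$. A *spell* $(z,t)$ is a snapshot lasting $t\ge0$ years. A *distribution* is a finite sequence of spells
$$d=(z^1,t_1)(z^2,t_2)\cdots(z^m,t_m),\qquad L(z^1)\supseteq\dots\supseteq L(z^m),$$
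after which nobody is alive. Spells of length zero may be deleted, and adjacent spells with the same snapshot may be merged.

We write $|d|$ for the total length, $d(s)$ for the snapshot at date $s$, and $cd$ for the result of multiplying all durations by $c$. The empty distribution is $\mathbf 0$. The set $D_K$ contains the distributions in which only members of $K$ are ever alive. Equivalently, a distribution is a list of *lives* $d_i$, each a finite sequence of states and durations. The static model is the case in which every life has a single state.

A *history* $h$ is a sequence of spells that has already occurred. Its survivors $L(h)$ are those alive in its last spell of positive length, with $L(\mathbf 0)=N$. A *continuation* of $h$ is any $y\in D_{L(h)}$, and $hy$ denotes $h$ followed by $y$.

After each history, the policymaker has a complete and transitive preference $\succsim_h$ over continuations. We write $\succsim$ for the initial preference $\succsim_{\mathbf 0}$. An evaluation function $E$ *represents* the preferences if
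$$y\succsim_h y'\iff E[hy]\ge E[hy']$$
for all $h,y,y'$.

**Example 1.** Two individuals are in state $*$ for as long as they live. Their lifetimes are $(9,34)$ in distribution $d^\Omega$ and $(18,18)$ in distribution $d^\Phi$. The function $\sum_i\sqrt{t_i}$ prefers $d^\Omega$, by $8.83$ to $8.49$. The two distributions coincide for nine years. At that date the remaining lifetimes are $(0,25)$ and $(9,9)$, and the same function prefers $d^\Phi$, by $6$ to $5$.

### 2.2 Basic axioms

*Time consistency* excludes reversals such as the one in Example 1. By itself it places no restriction on the initial preference, and it allows later preferences to depend on the whole past.

**TC**: For each $h$ and all $y,y'\in D_{L(h)}$, $\;y\succsim_h y'\iff hy\succsim hy'$.

*Continuity* concerns durations, including durations that shrink to zero.

**CONT**: Let $d^k$ and $e^k$ be sequences of distributions, each with a fixed list of snapshots and with durations converging to those of $d$ and $e$, respectively. If $d^k\succsim e^k$ for all $k$, then $d\succsim e$.

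*Lifetime monotonicity* says that further years at full health and productivity are better than none.

**LM**: For each $h$, each nonempty $K\subseteq L(h)$ and each $t>0$, $\;(*_K,t)\succ_h\mathbf 0$.

We call these three axioms **BASIC**. *Positive lifetime desirability*, which excludes futures worse than death, is kept separate.

**PLD**: For each $h$ and each $y\in D_{L(h)}$, $\;y\succsim_h\mathbf 0$.

### 2.3 Time scale independence

The central axiom applies time scale independence to the time that remains, at whichever date the evaluation takes place. We index it by the complexity of the futures being compared. Let $m\in\{1,2,\dots,\infty\}$.

**TSI$_m$**: For each $h$, all $y,y'\in D_{L(h)}$ with at most $m$ spells each, and each $c>0$,
$$y\succsim_h y'\iff cy\succsim_h cy'.$$

The axiom restricts each $\succsim_h$ separately. It does not require trade-offs to be the same after different histories.

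## 3 General evaluation functions

A *time-additive* evaluation function assigns a fixed rate to each snapshot and integrates it over time. Formally,
$$E^W[d]=\int_0^{|d|}W(d(s))\,ds=\sum_{k=1}^mW(z^k)\,t_k,\tag{1}$$
where $W\ge0$ and $W(*_K)>0$ for each nonempty $K$.

**Theorem 1.** *The following statements are equivalent:*

1. *Preferences are represented by a time-additive evaluation function (1).*
2. *Preferences satisfy BASIC, PLD and TSI$_\infty$.*
3. *Preferences satisfy BASIC, PLD and TSI$_2$.*

*The function $W$ is unique up to a positive factor.*

For $n=1$, expression (1) is $\int W(a(s),p(s))\,ds$. This is the QALY model for time-varying profiles, with productivity allowed as a component of quality. Given BASIC and PLD, any departure from that model must therefore appear, after some history, as a failure of proportionality between two futures with at most two spells. This applies to discounting, adaptation and sequencing effects alike.

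Part of the intuition is as follows. Scale independence at a later date allows us to stretch the future while keeping the past fixed. Scale independence at an earlier date allows us to shrink both. Doing one after the other restores the future and makes the past as short as we wish. By continuity, the past then ceases to matter. A functional equation turns this into additivity.

We now drop PLD. Call $(w^+,w^-)$ a *pair of rates* if both numbers are positive, both are negative, or both are zero. The associated *two-rate motion* $F_t(v)$ gives the position at time $t$ of a point that starts at $v$, moves with velocity $w^+$ on the positive half-line and $w^-$ on the negative half-line, and crosses zero without stopping. Explicitly, for nonzero rates,
$$F_t(v)=\psi\big(\psi^{-1}(v)+t\operatorname{sgn}w^+\big),\qquad \psi(x)=\begin{cases}|w^+|\,x&\text{if }x\ge0,\\ |w^-|\,x&\text{if }x<0.\end{cases}$$
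For zero rates, $F_t(v)=v$.

A *two-rate* evaluation function assigns a pair of rates $(W^+(z),W^-(z))$, with motion $F^z$, to each snapshot $z$. The rates of each $*_K$ are positive. A distribution is evaluated backwards from its end:
$$E^{\pm}[d]=F^{z^1}_{t_1}\circ F^{z^2}_{t_2}\circ\dots\circ F^{z^m}_{t_m}(0).\tag{2}$$
Thus the value of an instant depends on what follows it only through whether that future is better or worse than death.

**Theorem 2.** *The following statements are equivalent:*

1. *Preferences are represented by a two-rate evaluation function (2).*
2. *Preferences satisfy BASIC and TSI$_\infty$.*
3. *Preferences satisfy BASIC and TSI$_3$.*

The two rates correspond to familiar elicitation tasks. Let $n=1$. Rescaling positive and negative values separately, we may take $W^+(*)=W^-(*)=1$. For a state $\sigma$ worse than death,
$$(*,u)(\sigma,1)\sim\mathbf 0\iff u=-W^-(\sigma),\qquad (\sigma,1)(*,u)\sim\mathbf 0\iff u=-W^+(\sigma).$$
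The first comparison is a lead-time trade-off, with the healthy years placed first (Devlin et al., 2011). The second is its lag-time counterpart. The axioms allow the two answers to differ. When $W^+=W^-$, expression (2) is the integral (1) with signed weights.

**Proposition 1.** *Already for $n=1$, TSI$_2$ cannot be replaced by TSI$_1$ in Theorem 1, and TSI$_3$ cannot be replaced by TSI$_2$ in Theorem 2.*

## 4 Equity-sensitive evaluation functions

We now take *anonymity*, *separability* and *Pigou-Dalton transfer at full health and productivity* from the static theory. They are imposed only on the initial preference.

**ANON**: Permuting lives among individuals yields an indifferent distribution.

**SEP**: For all $d,d'$ and $K\subseteq N$,
$$(d_K,d_{N\setminus K})\succsim(d'_K,d_{N\setminus K})\iff(d_K,d'_{N\setminus K})\succsim(d'_K,d'_{N\setminus K}).$$

**PDTFHP**: If each individual $k$ has life $(*,t_k)$ and $0<\tau<(t_j-t_i)/2$, then transferring $\tau$ years from $j$ to $i$ yields a strictly better distribution.

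**Theorem 3.** *The following statements are equivalent:*

1. *Preferences are represented by (1), where $W$ is invariant under permutations of individuals and $W(*_K)=w_1+\dots+w_{|K|}$ for some $0<w_1<\dots<w_n$.*
2. *Preferences satisfy BASIC, PLD, TSI$_2$, ANON and PDTFHP.*

When everyone is at full health and productivity, such a function reduces to the generalized Gini function
$$G(t_1,\dots,t_n)=\sum_{k=1}^nw_k\,t_{(k)},\tag{3}$$
where $t_{(1)}\ge\dots\ge t_{(n)}$ are the ordered lifetimes. Priority may depend on the order in which people die, but on no other feature of their lifetimes.

Separability removes even this form of priority. It leaves only the *unweighted* evaluation function
$$E^u[d]=\sum_{i\in N}\int_0^{|d_i|}\varphi(d_i(s))\,ds.\tag{4}$$
Here and below, $\varphi:S\to\mathbb R_+$ satisfies $\varphi(*)=1$.

A weaker condition has the same effect. Say that a life is *lived alone* if all other individuals have zero lifetime. The *healthy productive years equivalent* (HPYE) of a life $x$ is the number $f(x)$ such that $x\sim(*,f(x))$ when lived alone. The next axiom, *HPYE sufficiency*, holds for any evaluation that first computes these equivalents and then aggregates them, in whatever way.

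**SUF**: Replacing one individual's life by a life that is equally good when lived alone yields an indifferent distribution.

**Theorem 4.** *Let $n\ge3$. The following statements are equivalent:*

1. *Preferences are represented by an unweighted evaluation function (4).*
2. *Preferences satisfy BASIC, PLD, TSI$_2$, ANON and SEP.*

*If some state $\sigma$ satisfies $(\sigma,1)\not\sim(*,1)$ when lived alone, the equivalence also holds with SUF in place of SEP, and then for every $n\ge2$.*

**Corollary 1.** *Let $n\ge3$. No preferences satisfy BASIC, TSI$_2$, ANON, SEP and PDTFHP, even if these axioms are imposed only where all living individuals are at full health and productivity.*

The power functions of Hougaard et al. (2013) and Hansen et al. (2026) satisfy the static versions of these axioms. A policymaker who applies them to remaining lifetimes must therefore sometimes reverse her plans, however she updates their parameters. The last part of Theorem 4 extends this conclusion to rank-dependent aggregation of remaining QALYs, as in the model of Bleichrodt et al. (2004).

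To obtain a specific alternative, let the set of potential individuals be $N=\{1,2,\dots\}$, with finitely many alive in each snapshot. Let $d^{(k)}$ be a distribution with $k$ copies of each life in $d$. We add *replication invariance* and *order independence*. The latter says that, while nobody dies, the order in which an individual passes through two states is immaterial.

**REP**: For all $d,d'$ and $k\ge1$, $\;d\succsim d'\iff d^{(k)}\succsim d'^{(k)}$.

**OI**: Let $L(z)=L(z')$, and obtain $\tilde z,\tilde z'$ by exchanging one individual's states between $z$ and $z'$. Then $(z,1)(z',1)\sim(\tilde z,1)(\tilde z',1)$.

Let $k_d(s)$ be the number of individuals alive at date $s$. The *survival-weighted* evaluation function is
$$E^\delta[d]=\sum_{i\in N}\int_0^{|d_i|}k_d(s)^{\delta-1}\varphi(d_i(s))\,ds,\qquad\delta>1.\tag{5}$$

**Theorem 5.** *With variable population, the following statements are equivalent:*

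1. *Preferences are represented by a survival-weighted evaluation function (5).*
2. *Preferences satisfy BASIC, PLD, TSI$_2$, ANON, PDTFHP, REP and OI.*

Under (5), a year counts for more when more members of the cohort live to see it. For a cohort of given size, (5) is proportional to
$$\int\ell(s)^\delta\,\bar\varphi(s)\,ds,$$
where $\ell$ is the survival curve and $\bar\varphi$ is the average weight among survivors. With $\varphi(a,p)=q(a)p$, this is productivity- and quality-adjusted life expectancy, computed after multiplying the mortality hazard by $\delta$. Powers of survival also arise in insurance pricing (Wang, 1995), in recursive models of the value of life (Córdoba and Ripoll, 2017), and in the Gini coefficient of a life table (Hanada, 1983).

A policymaker who wishes to keep both separability and equity must give up scale independence at later dates. She can keep it at the initial date, most naturally interpreted as birth.

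**ITSI**: For all $d,d'$ and $c>0$, $\;d\succsim d'\iff cd\succsim cd'$.

The form of the evaluation then depends on what she remembers. Under *age sufficiency*, she remembers only the date and who is alive. Under *equivalent pasts*, she remembers how good each life has been so far.

**AGE**: If $|h|=|h'|$ and $L(h)=L(h')$, then $\succsim_h$ and $\succsim_{h'}$ coincide.

**EP**: For all lives $x,x',y$, lived alone by the same individual, $\;x\succsim x'\iff xy\succsim x'y$.

The corresponding evaluation functions, with $0<\gamma<1$, are
$$E^{\rm age}[d]=\sum_{i\in N}\int_0^{|d_i|}\varphi(d_i(s))\,\gamma s^{\gamma-1}\,ds,\tag{6}$$
$$E^{\rm life}[d]=\sum_{i\in N}\left(\int_0^{|d_i|}\varphi(d_i(s))\,ds\right)^{\gamma}.\tag{7}$$

**Theorem 6.** *Let the population be fixed, with $n\ge3$. The following statements are equivalent:*

1. *Preferences are represented by (6) (respectively, by (7)).*
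2. *Preferences satisfy BASIC, PLD, ITSI, ANON, SEP, PDTFHP and AGE (respectively, EP).*

Both families reduce to the static power form on chronic profiles. Family (6) achieves equity by weighting years according to age. Family (7) compensates individuals for their past, in the spirit of the fair innings argument (Williams, 1997). It has the form that Hansen et al. (2026) anticipated for a dynamic extension.

Table 1 collects the families.

| Axioms | $E^W$ (1) | $E^\pm$ (2) | $E^u$ (4) | $E^\delta$ (5) | $E^{\rm age}$ (6) | $E^{\rm life}$ (7) |
|---|---|---|---|---|---|---|
| BASIC | Yes | Yes | Yes | Yes | Yes | Yes |
| PLD | Yes | No | Yes | Yes | Yes | Yes |
| ITSI | Yes | Yes | Yes | Yes | Yes | Yes |
| TSI$_\infty$ | Yes | Yes | Yes | Yes | No | No |
| ANON | No | No | Yes | Yes | Yes | Yes |
| SEP | No | No | Yes | No | Yes | Yes |
| PDTFHP | No | No | No | Yes | Yes | Yes |

**Table 1.** "Yes" means that every member of the family satisfies the axiom.

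We close by returning to Example 1. Under (5), the value of $d^\Omega$ minus that of $d^\Phi$ is $25-9\cdot2^\delta$, both initially and after nine years. The equal distribution is preferred at both dates if and only if $\delta>\log_2(25/9)\approx1.47$.

## 5 Discussion

In a static model, time scale independence mainly selects a convenient functional form. Imposed at every date, it delivers the whole additive structure of the QALY model. It also forces a choice. A time-consistent policymaker can have any two of equity, separability across individuals, and scale independence at every date, but not all three. Families (4) to (7) realize the three pairs.

The results also bear on whether equity should concern whole lives or simultaneous parts of lives (McKerlie, 1989). Under the axioms of Theorem 1, every distributive judgment must be expressed through the rate $W$, and hence through the situation of the population at a single date. Compensation for past illness is impossible.

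### 5.1 Limitations

Our central axiom rescales the future while holding the past fixed. It is therefore a substantive judgment about remaining time. A mere change of units would rescale the past as well, and motivates only ITSI. Theorem 1 can be read either as a foundation for QALYs or as a reason to be cautious about proportional trade-offs. Evidence on whether individuals make such trade-offs is mixed (Bleichrodt and Johannesson, 1997; Craig et al., 2018).

The model concerns a closed cohort, certain outcomes and finitely many spells. Some of the earlier foundations cited above cover risk and discounting, which we do not. In addition, (5) makes the value of one person's year depend on the survival of others. Corollary 1 shows that some such dependence is unavoidable, but it means that the reference population must be specified.

### 5.2 Future research directions

Births and risk are the natural next steps. With overlapping cohorts, the order of death no longer identifies who has had the shorter life. On the empirical side, Theorem 1 suggests testing the QALY model with two-spell questions asked after different histories. Theorem 2 predicts the valuation of long profiles from two rates per state, and this prediction could be tested directly.

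## 6 Appendix: Proofs of the results

We repeatedly use three consequences of BASIC:

- $y\succsim_{hh'}y'$ if and only if $h'y\succsim_hh'y'$.
- Every $\succsim_h$ is continuous in the sense of CONT.
- For nonempty $K\subseteq L(h)$, the spell $(*_K,u)$ is strictly increasing in $u$ under $\succsim_h$. This is LM applied after the history $h(*_K,u)$.

### Three lemmas

**Lemma 1.** *Assume BASIC. Fix $h$ and a nonempty $K\subseteq L(h)$. Suppose that $\succsim_h$ is scale independent on the set $Y$ of continuations with at most $m$ spells. Each $y\in Y$ with $y\succsim_h\mathbf 0$ satisfies $y\sim_h(*_K,u)$ for exactly one $u\ge0$. This number is continuous and homogeneous of degree one in the durations of $y$.*

*If $(z,u)$ is strictly decreasing in $u$ under $\succsim_h$, the same holds for $y\precsim_h\mathbf 0$, with $z$ in place of $*_K$.*

**Proof.** By LM and CONT, $cy\prec_h(*_K,1)$ for small $c>0$. Hence $(*_K,0)\precsim_hy\prec_h(*_K,1/c)$. The sets $\{u:(*_K,u)\precsim_hy\}$ and $\{u:(*_K,u)\succsim_hy\}$ are nonempty, closed, and cover $\mathbb R_+$, so they meet. Strict monotonicity gives uniqueness, and scale independence gives homogeneity. By CONT, the upper and lower level sets of $u$, as a function of the durations, are closed. This gives continuity. The second part follows by reversing the comparisons. ∎

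**Lemma 2.** *Assume BASIC and TSI$_m$. Let $h(z,r)$ be a history with $r>0$. Let $y,y'\in D_{L(z)}$ be such that $(z,r)y$ and $(z,r)y'$ have at most $m$ spells, after merging. If $y\succsim_{h(z,r)}y'$, then $y\succsim_hy'$. Consequently, the same implication holds for indifference.*

**Proof.** Let $c>0$. By TSI$_m$ after $h(z,r)$ and by TC,
$$(z,r)(cy)\succsim_h(z,r)(cy').$$
Both sides have at most $m$ spells. Applying TSI$_m$ after $h$, with factor $1/c$, gives $(z,r/c)y\succsim_h(z,r/c)y'$. Let $c\to\infty$ and use CONT. ∎

**Lemma 3.** *Let $R$ be $\mathbb R_+$ or $\mathbb R$. Let $T_t:R\to R$, for $t\ge0$, be strictly increasing maps, with $T_t(v)$ jointly continuous in $(t,v)$. Suppose that*
$$T_0(v)=v,\qquad T_{s+t}=T_s\circ T_t,\qquad T_{ct}(cv)=cT_t(v)\quad(c>0).$$
*Then $T$ is the restriction to $R$ of a two-rate motion. If $R=\mathbb R_+$, then $T_t(v)=v+T_1(0)\,t$.*

**Proof.** Let $\alpha=T_1(0)$, so that $T_t(0)=\alpha t$.

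*Case 1: $\alpha>0$.* For $v\ge0$,
$$T_t(v)=T_t(T_{v/\alpha}(0))=v+\alpha t.$$
Suppose now that $R=\mathbb R$. For large $t$, continuity gives $T_t(-1)=tT_1(-1/t)>0$. Thus $T_\tau(-1)=0$ for some $\tau>0$, and so $T_{\tau x}(-x)=0$ for all $x\ge0$.

If $t\le\tau x$, the injective map $T_{\tau x-t}$ sends both $T_t(-x)$ and $-x+t/\tau$ to zero, so these two numbers are equal. If $t>\tau x$, then $T_t(-x)=T_{t-\tau x}(0)=\alpha(t-\tau x)$. This is the motion with rates $(\alpha,1/\tau)$.

*Case 2: $\alpha<0$.* Then $R=\mathbb R$, and Case 1 applies to the maps $v\mapsto-T_t(-v)$.

*Case 3: $\alpha=0$.* Every $T_t$ fixes zero, so $T_t(1)>0$ for all $t$. Fix $s>0$, and let $b=T_s(1)$ and $s_k=s(1+b+\dots+b^{k-1})$. Since $T_{sb^k}(b^k)=b^{k+1}$, induction gives $T_{s_k}(1)=b^k$.

If $b<1$, letting $k\to\infty$ gives $T_{s/(1-b)}(1)=0$, a contradiction. If $b>1$, homogeneity gives $T_{s_k/b^k}(b^{-k})=1$. Letting $k\to\infty$ then gives $T_{s/(b-1)}(0)=1$, again a contradiction. Hence $b=1$.

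By homogeneity, every $T_t$ fixes all positive numbers. If $R=\mathbb R$, the same argument for $-T_t(-v)$ covers the negative numbers. Both rates are zero. ∎

### Proof of Theorem 1

Statement 1 implies statement 2, because $E^W$ is nonnegative, continuous and homogeneous in durations, positive on spells $(*_K,t)$ with $t>0$, and satisfies $E^W[hy]=E^W[h]+E^W[y]$. Statement 2 clearly implies statement 3.

Assume statement 3. For a continuation $y$ of $h$ with at most two spells, Lemma 1 and PLD define a number $f_h(y)$ by
$$y\sim_h(*_{L(h)},f_h(y)).$$
Let $q_h(z)=f_h((z,1))$.

**Step 1.** If $J=L(z)\subseteq L(h)$, then
$$f_h\big((z,s)(*_J,t)\big)=q_h(z)\,s+q_h(*_J)\,t.\tag{8}$$

Let $\kappa=q_h(*_J)$, which is positive by LM. For $s,v\ge0$, define
$$T_s(v)=f_h\big((z,s)(*_J,v/\kappa)\big).$$
This function is continuous, homogeneous and strictly increasing in $v$, and $T_0(v)=v$.

To verify the composition rule, fix $r>0$. By Lemma 1, there is $v'\ge0$ such that
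$$(z,s)(*_J,v/\kappa)\sim_{h(z,r)}(*_J,v'/\kappa).$$
Prefixing $(z,r)$ to either side produces at most two spells. Lemma 2 therefore gives $T_s(v)=v'$, while TC gives $T_{r+s}(v)=T_r(v')$. Hence $T_{r+s}=T_r\circ T_s$. Lemma 3 now yields $T_s(v)=v+q_h(z)s$, which is (8).

**Step 2.** Let $W=q_{\mathbf 0}$. Then $q_h(z')=W(z')/W(*_{L(h)})$ whenever $L(z')\subseteq L(h)$.

This holds for $h=\mathbf 0$, since $W(*_N)=1$. Suppose that it holds for $h$, and let $h'=h(z,r)$, with $r>0$ and $J=L(z)$. For $L(z')\subseteq J$, we have $(z',1)\sim_{h'}(*_J,q_{h'}(z'))$. By Lemma 2, the same indifference holds after $h$. Thus
$$q_{h'}(z')=\frac{q_h(z')}{q_h(*_J)}=\frac{W(z')}{W(*_J)}.$$
Induction on the number of spells of the history proves the claim.

**Step 3.** For each $h$ and each continuation $y$,
$$y\sim_h\big(*_{L(h)},\,E^W[y]/W(*_{L(h)})\big).$$

We use induction on the number of spells of $y$, for all $h$ simultaneously. The claim is trivial for $y=\mathbf 0$. Let $y=(z,s)y'$, with $s>0$ and $J=L(z)$. The induction hypothesis after $h(z,s)$, together with TC, gives
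$$y\sim_h(z,s)\big(*_J,\,E^W[y']/W(*_J)\big).$$
By Steps 1 and 2, the value of $f_h$ at the right-hand side is $(W(z)s+E^W[y'])/W(*_{L(h)})$, as required.

Step 3 and LM show that $E^W$ represents the preferences. Finally, in any representation (1), the ratio $W(z)/W(*_N)$ must equal $q_{\mathbf 0}(z)$. This proves uniqueness. ∎

### Proof of Theorem 2

Assume statement 1. Two-rate motions have all the properties listed in Lemma 3. Thus $E^\pm$ is unaffected by merging spells or deleting empty ones, and it is continuous and homogeneous in durations. Moreover, $E^\pm[hy]$ is a strictly increasing function of $E^\pm[y]$, and $E^\pm[(*_K,t)]=W^+(*_K)t$. Statement 2 follows, and it implies statement 3.

Assume statement 3. Removing the spells of a history one at a time by Lemma 2, we obtain
$$y\succsim_hy'\ \Longrightarrow\ y\succsim y'\quad\text{for all }y,y'\in D_{L(h)}\text{ with at most two spells.}\tag{9}$$

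**Step 1.** Call $z$ *positive*, *null* or *negative* according to whether $(z,1)\succ\mathbf 0$, $(z,1)\sim\mathbf 0$ or $(z,1)\prec\mathbf 0$. After every $h$ with $L(h)\supseteq L(z)$, the spell $(z,u)$ is, respectively, strictly increasing, constant or strictly decreasing in $u$.

Let $J=L(z)$. There are three possibilities after $h$.

- If $(z,1)\sim_h\mathbf 0$, then $z$ is null by (9).
- If $(z,1)\succ_h\mathbf 0$, then CONT gives $(z,1)\succsim_h(*_J,u)$ for small $u>0$. By (9) and LM, $z$ is positive.
- If $(z,1)\prec_h\mathbf 0$, then CONT gives $(z,1)(*_J,u)\precsim_h\mathbf 0$ for small $u>0$. By LM and (9), $(z,1)\prec(z,1)(*_J,u)\precsim\mathbf 0$, so $z$ is negative.

Hence $(z,1)$ compares with $\mathbf 0$ in the same way after every history. By scale independence, so does $(z,t)$ for every $t>0$. Applying this after the histories $h(z,u)$ proves the claim.

**Step 2.** For each nonempty $K$, choose a negative snapshot $z^K$ with $L(z^K)\subseteq K$, if there is one. Let $B_K$ consist of the spells $(*_K,u)$ and, when $z^K$ exists, the spells $(z^K,u)$, for $u\ge0$. By Step 1, distinct elements of $B_K$ are strictly ranked, and in the same way after every $h$ with $L(h)\supseteq K$.

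We claim that each $y\in D_K$ has an equivalent $b_K(y)\in B_K$ such that
$$y\sim_hb_K(y)\ \text{ for all }h\text{ with }L(h)\supseteq K,\qquad b_K(cy)=c\,b_K(y)\ \text{ for all }c>0.\tag{10}$$

Suppose first that $y$ has at most two spells, and fix such an $h$. If $y\prec_h\mathbf 0$, Step 1 shows that $y$ contains a negative snapshot, so $z^K$ exists. In all cases, therefore, Lemma 1 gives $b\in B_K$ with $y\sim_hb$. By (9), $y\sim b$, so $b$ does not depend on $h$. Homogeneity follows from TSI$_3$.

For longer $y$, write $y=(z,s)y'$, with $s>0$ and $J=L(z)$. By induction and TC, $y\sim_h(z,s)\,b_J(y')$ for all $h$ with $L(h)\supseteq K$. The right-hand side has at most two spells. Thus $b_K(y)=b_K\big((z,s)\,b_J(y')\big)$ satisfies both parts of (10).

Taking $K=L(h)$, we conclude that $\succsim_h$ coincides with $\succsim$ on $D_{L(h)}$.

**Step 3.** Define $V(y)=u$ if $b_N(y)=(*_N,u)$, and $V(y)=-u$ if $b_N(y)=(z^N,u)$. Then $V$ represents $\succsim$. It is homogeneous by (10) and continuous in durations by CONT.

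Fix $z$, and let $J=L(z)$ and $R=V(D_J)$. The set $R$ contains zero and a positive number, and it is closed under positive scaling. Hence it is $\mathbb R_+$ or $\mathbb R$. Define $T_t:R\to R$ by
$$T_t(V(y))=V\big((z,t)y\big),\qquad y\in D_J.$$
By Step 2, $T_t$ is well defined and strictly increasing. The three identities of Lemma 3 follow from deleting an empty spell, merging spells, and homogeneity of $V$.

For continuity, choose $y^+\in D_J$ with $V(y^+)=1$. For $v\ge0$ we have $T_t(v)=V\big((z,t)(vy^+)\big)$, which is continuous in $(t,v)$. If $R=\mathbb R$, use a continuation of value $-1$ in the same way for $v\le0$.

By Lemma 3, $T$ is the restriction of a two-rate motion $F^z$. When $R=\mathbb R_+$, we take $W^-(z)=W^+(z)$. The rates of each $*_K$ are positive by LM. Since $V(\mathbf 0)=0$ and $V((z,t)y)=F^z_t(V(y))$, induction gives $V=E^\pm$. ∎

### Proof of Proposition 1

Let $n=1$. Both examples use an evaluation function to define all the $\succsim_h$, so TC holds.

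First, let $E[d]=(1+\tau_*)(1+\tau_o)$, where $\tau_*$ is the time spent in state $*$ and $\tau_o$ is the time spent in other states. BASIC and PLD hold. After a fixed history, a single spell adds an amount proportional to its length, so TSI$_1$ holds. For $\sigma\ne*$, however, $(*,t)(\sigma,t)$ has value $(1+t)^2$, and $(*,3t)$ has value $1+3t$. Their ranking reverses at $t=1$, so no representation (1) exists.

Second, use recursion (2) with $W^\pm(*)=1$. Give a spell in any state $\sigma\ne*$ the rates $W^-=-1$ and $W^+=-(1+\tau)$, where $\tau$ is the time spent in state $*$ before that spell. This defines a function that is continuous in durations. For fixed $h$, the value of $hy$ is strictly increasing in the number that the recursion reaches at the start of $y$. In particular, BASIC holds.

For $\sigma,\sigma'\ne*$, that number is:

- $s-t$, when $y=(*,s)(\sigma,t)$;
- $-s-t$, when $y=(\sigma,s)(\sigma',t)$;
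- $F_s(t)$, with rates determined by $h$ alone, when $y=(\sigma,s)(*,t)$.

All three expressions are homogeneous in $(s,t)$, so TSI$_2$ holds. But $(\sigma,1)(*,u)\sim_h\mathbf 0$ exactly when $u$ is one plus the time spent in state $*$ during $h$. Preferences thus depend on the past, which is impossible under (2). ∎

### Proof of Theorem 3

By Theorem 1, it suffices to determine when (1) satisfies ANON and PDTFHP. Considering single spells shows that ANON holds exactly when $W$ is invariant under permutations. In that case we can write $W(*_K)=w_1+\dots+w_{|K|}$, with $w_1>0$. At least $k$ individuals are alive during exactly $t_{(k)}$ years, which gives (3).

Suppose that the $w_k$ are strictly increasing, and consider a transfer as in PDTFHP. At each date in $[t_i,t_i+\tau)$, the rate rises by $w_{k+2}$, where $k$ individuals other than $i$ and $j$ are alive. At each date in the later interval $[t_j-\tau,t_j)$, it falls by $w_{k'+1}$, where $k'$ others are alive. As $k'\le k$ for any two such dates, the total change is positive.

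Conversely, assume PDTFHP and let $1\le k<n$. Give lifetime $4$ to $k-1$ individuals, lifetime $3$ to $j$, lifetime $1$ to $i$, and zero to the rest. Transferring half a year from $j$ to $i$ changes (3) by $(w_{k+1}-w_k)/2$, which must be positive. ∎

### Proof of Theorem 4 and Corollary 1

Function (4) has the form (1) and is a symmetric sum over individuals. It therefore satisfies all the axioms, including SUF.

Conversely, Theorem 1 and ANON give a representation (1) with $W$ invariant under permutations. Normalize $W(*_{\{1\}})=1$, and let $\varphi(\sigma)$ be the rate of a sole survivor in state $\sigma$. The HPYE of a life $x$ is then $f(x)=\int_0^{|x|}\varphi(x(s))\,ds$. SEP implies SUF, and SUF gives
$$E^W[d]=G\big(f(d_1),\dots,f(d_n)\big),\tag{11}$$
where $G$ has the form (3) with $w_1=1$. It remains to show that all the $w_k$ are equal.

*Under SEP, with $n\ge3$.* By LM and SEP, $G$ is strictly increasing in each lifetime, so every $w_k$ is positive. Fix two individuals with distinct positive lifetimes. Small changes in these lifetimes are traded at the rate $w_j/w_k$, where $j<k$ are their ranks. Any pair of ranks can be produced by choosing the other lifetimes. By SEP, $w_j/w_k$ therefore has a common value $\rho$ for all $j<k$. Then
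$$\rho=\frac{w_1}{w_3}=\frac{w_1}{w_2}\cdot\frac{w_2}{w_3}=\rho^2,$$
so $\rho=1$.

*Under SUF, with $\theta=\varphi(\sigma)\ne1$.* Let $z^j$ be the snapshot in which everyone is alive, $j$ is in state $*$, and all others are in state $\sigma$. Let $d=(z^1,t_1)\cdots(z^n,t_n)$, with distinct positive durations summing to one. Then $f(d_i)=\theta+(1-\theta)t_i$, and these numbers are distinct. By symmetry, $E^W[d]=W(z^1)$, whatever the durations.

Move a small amount $\varepsilon>0$ from $t_j$ to $t_i$. The left-hand side of (11) does not change. The right-hand side changes by $(1-\theta)\varepsilon$ times the difference between the rank weights of $i$ and $j$. Hence all weights are equal.

For the corollary, apply the theorem with $S=\{*\}$, where PLD follows from LM and TC. Preferences are then represented by the sum of lifetimes, which violates PDTFHP. ∎

### Proof of Theorem 5

Function (5) has the form (1), with
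$$W(z)=|L(z)|^{\delta-1}\sum_{i\in L(z)}\varphi(z_i).$$
Since $W(*_K)=|K|^\delta$ is strictly convex in $|K|$, Theorem 3 gives all the axioms except REP and OI. Replicating $k$ times multiplies (5) by $k^\delta$, which gives REP. The exchange in OI leaves $W(z)+W(z')$ unchanged.

Conversely, apply Theorem 3 to each finite population containing individual 1, with the normalization $W(*_{\{1\}})=1$. By uniqueness, the resulting functions agree on their common domains. They define a single function $W$, invariant under permutations. Let $\varphi(\sigma)$ be the rate of a sole survivor in state $\sigma$, and let $g(k)=W(*_K)$ for $|K|=k$. Then $g$ is increasing and $g(2)>2$.

Replicating the indifference $(z,1)\sim(*_{\{1\}},W(z))$ gives
$$W(z^{(k)})=g(k)\,W(z).\tag{12}$$
In particular, $g(kl)=g(k)g(l)$. For integers $k\ge2$ and $j\ge1$, let $l=\lfloor j\log_2k\rfloor$. Monotonicity gives $g(2)^l\le g(k)^j\le g(2)^{l+1}$. Taking $j$-th roots and letting $j\to\infty$, we obtain $g(k)=k^\delta$, with $\delta=\log_2g(2)>1$.

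Now fix a living set $K$ of size $k$, and apply OI with $z'=*_K$. It shows that the change in $W$ from moving one individual from $*$ to $\sigma$ does not depend on the states of the others. Changing individuals one at a time and using anonymity, we obtain a function $\varphi_k$ such that
$$W(z)=\sum_{i\in K}\varphi_k(z_i)\quad\text{whenever }L(z)=K.$$
When all $k$ individuals are in state $\sigma$, (12) gives $k\varphi_k(\sigma)=k^\delta\varphi(\sigma)$. Hence $\varphi_k=k^{\delta-1}\varphi$, which yields (5). ∎

### Proof of Theorem 6

Functions (6) and (7) are symmetric sums over individuals. They are continuous and homogeneous of degree $\gamma$ in durations, and equal $\sum_it_i^\gamma$ at full health and productivity. Appending a spell never lowers them, and appending $(*_K,t)$ with $t>0$ raises them. This gives the common axioms. Under (6), $E[hy]-E[h]$ depends on $h$ only through $|h|$, which gives AGE. Under (7), lives lived alone are ranked by an integral with fixed weights, which gives EP.

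For the converse, we use the following classical result. It combines the theorems of Debreu (1960) and Burk (1936), and also underlies Theorem 2 of Hansen et al. (2026).

> For $n\ge3$, a continuous, strictly increasing, anonymous, separable and scale independent ordering of $\mathbb R^n_+$ that strictly prefers Pigou-Dalton transfers is represented by $\sum_it_i^\gamma$ for some $0<\gamma<1$.

Its hypotheses hold for $\succsim$ at full health and productivity. Strict monotonicity follows from LM and SEP. Continuity follows from CONT, by passing to subsequences along which the order of the lifetimes is fixed.

By Lemma 1, ITSI and PLD, every life $x$ has an HPYE $f(x)$, which is continuous and homogeneous in durations. By ANON and SEP, replacing each life by its equivalent yields an indifferent distribution. Thus $\sum_iU(d_i)$ represents the preferences, where $U=f^\gamma$.

*Under AGE.* Let $x,x'$ be lives of the same length $s>0$, and let $y$ be any life. Consider two histories in which individual 1 has lived $x$ or $x'$, individual 2 has lived $(*,s)$, and all others have zero lifetime. By PLD, there is $u\ge0$ with
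$$(s+u)^\gamma-s^\gamma=U(xy)-U(x).$$
After the first history, letting only individual 1 continue, with $y$, is indifferent to letting only individual 2 continue, with $(*,u)$. By AGE, the same holds after the second history. Therefore
$$U(xy)-U(x)=U(x'y)-U(x').$$
Take $x'=(\sigma,s)$ and $y=(\sigma,t)$, and let $\varphi(\sigma)=U((\sigma,1))$. By homogeneity,
$$U\big(x(\sigma,t)\big)-U(x)=\varphi(\sigma)\big((s+t)^\gamma-s^\gamma\big).$$
This identity also holds for $s=0$. Summing over the spells of each life gives (6).

*Under EP.* Fix $\sigma$, and define $T_t:\mathbb R_+\to\mathbb R_+$ by $T_t(f(x))=f(x(\sigma,t))$. By EP, this map is well defined and strictly increasing. Since $T_t(v)=f((*,v)(\sigma,t))$, it is continuous and homogeneous, with $T_0(v)=v$. Merging spells gives the composition rule.

By Lemma 3, $T_t(v)=v+\varphi(\sigma)t$, where now $\varphi(\sigma)=f((\sigma,1))$. Induction on the number of spells gives $f(x)=\int_0^{|x|}\varphi(x(s))\,ds$, which yields (7). ∎
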